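\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\ \hfill $\Box$\medskip}
\numberwithin{equation}{subsection}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{center}
{\bf THE DEGREE OF AN ARBITRARY RANDOM WALK ON A HIERARCHICAL GROUP\\
AND ON OTHER GROUPS OF FINITE EXPONENT}\\[.5cm]
(Claude. Autonomous unpublished manuscript)
\end{center}

\begin{abstract}
For every random walk on a countable group of finite exponent, the incomplete potentials of all orders are determined, up to constant factors, by the mass that the jump law puts outside finite subgroups. No isotropy, symmetry or regularity is required. This yields the degree of the walk, its behaviour at the border, and a converse to Lawler's recurrence condition. On the hierarchical group, the critical asymptotics of Dawson, Gorostiza and Wakolbinger are extended and obtained with a bounded remainder, and their question on moments of first return times is answered.
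\end{abstract}
{\bf Mathematics Subject Classifications (2020):} 60G50, 60B15, 60J27, 11B30.
\medskip

\noindent
{\bf Key words:} degree of transience, degree of recurrence, hierarchical random walk, non-symmetric random walk, incomplete potential, finite exponent, approximate group.

\tableofcontents

\section{Introduction}

Let $X$ be a continuous time random walk on a countable group, with jump law $\nu$, return probability $p_t$ and Green operator $G$. Dawson, Gorostiza and Wakolbinger \cite{DGW} classify such walks by their {\it degree} $\gamma$, where $\gamma+1$ is the critical order for finiteness of the powers $G^\zeta$. Finer information is carried by the growth in $t$ of the {\it incomplete potentials}
$$g^{(\zeta)}_t=\frac1{\Gamma(\zeta)}\int_0^ts^{\zeta-1}p_s\,ds,\qquad \zeta>0 .$$
The principal results of \cite{DGW} concern the hierarchical group $\Omega_N$, the direct sum of countably many copies of $\Z_N$. They are a series test for finiteness of $G^\zeta$ (Proposition 3.2.3 there) and, under a monotonicity assumption, the asymptotics of the incomplete potentials of critical order (Proposition 3.3.1 there). Both are proved for {\it isotropic} walks, whose jumps are uniform on each sphere, and both rest on an explicit formula for $p_t$. Non-symmetric walks are proposed for study in Remark 3.1.3 of that paper. (We use the numbering of the arXiv version.)

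The isotropic theory has since been carried much further, by Bendikov, Bobikau and Pittet \cite{BBP} on locally finite groups and in \cite{BGPW,BCW} on ultrametric spaces. For general $\nu$, even the case $\zeta=1$ is an old problem. Kesten and Spitzer \cite{KS} gave a Fourier criterion for recurrence on countable Abelian groups, and Flatto and Pitt \cite{FP} asked for criteria in terms of $\nu$ itself. Particular families of walks are treated in \cite{DE,FP,L,BW}. On an increasing union of finite groups $K_j$ there is Lawler's sufficient condition for recurrence \cite{L},
$$\sum_j\frac1{|K_j|\,(1-\nu(K_j))}=\infty ,$$
and Section 4 of \cite{BBP} shows that it is necessary when $\nu$ is a mixture of the uniform laws on the $K_j$.

We remove all assumptions on $\nu$, and of the group we ask only that every element have order dividing $N$. Let $V(t)$ be the least order of a finite subgroup $F$ with $\nu(F)\ge1-1/t$. Our main result, Theorem \ref{main}, is that
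$$c\int_0^t\frac{s^{\zeta-1}}{V(s)}\,ds\;\le\; g_t^{(\zeta)}\;\le\; C\int_0^t\frac{s^{\zeta-1}}{V(s)}\,ds,\qquad 0<t\le\infty,$$
with positive constants depending only on $N$ and $\zeta$. In particular
$$\gamma=\liminf_{t\to\infty}\frac{\log V(t)}{\log t}-1,$$
and a walk has the same degree as its symmetrization, with the same behaviour at the border. A walk is recurrent if and only if Lawler's condition holds for some chain of finite subgroups. Among Abelian torsion groups this last property characterizes those of finite exponent (Proposition \ref{sharp}). If $V$ is doubling we also obtain $p_t\asymp1/V(t)$.

The upper bound is an inverse theorem of Littlewood--Offord type (cf.\ \cite{NV}), and it relies on Hrushovski's theorem on approximate groups \cite{H,BGT}. The closest earlier result is Theorem 1.12 of Tao \cite{T}. It applies to symmetric walks on any group, and describes the jump law outside an exceptional set of mass $O(n^{-1+\varepsilon})$ when the $n$-step law spreads only polynomially. Such precision is of the order needed for the value of $\gamma$, but the factor $n^\varepsilon$ hides the difference between recurrence and transience when $\gamma=0$, and likewise at every other border. We avoid this loss by working at suitably chosen times. The lower bound is easy for symmetric walks. For a non-symmetric walk, staying in a small subgroup does not by itself make a return likely, and we have to find a subgroup on which the walk equilibrates before leaving it.

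On $\Omega_N$ the function $V$ can often be computed. If $N$ is prime and the probability $r_j$ of jumping distance $j$ is non-increasing, the order of every $g^{(\zeta)}_t$ turns out to depend on $(r_j)$ alone, whatever the law of the jump within each sphere (Proposition \ref{univ}). In subsection \ref{exact} we obtain exact asymptotics in the critical case. They contain Proposition 3.3.1 of \cite{DGW}, now without monotonicity or symmetry, for all operator powers, and with remainder $O(1)$. Finally, Remark 2.3.6(d) of \cite{DGW} asks whether the degree of recurrence $-\gamma$ always equals the critical moment order of the first return time. It does not, and we find all possible values of this pair of exponents.

Section 2 contains the general theory and Section 3 the applications to $\Omega_N$.

\section{Degrees on groups of finite exponent}

\subsection{Green operator powers and the subgroup volume}

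Let $S$ be a countable (possibly finite) group, written multiplicatively, with identity $o$. Except in Proposition \ref{sharp} we assume that for some integer $N\ge2$,
\begin{equation}\label{expo}
x^N=o\quad\mbox{for all }x\in S .
\end{equation}
Let $\nu$ be any probability measure on $S$; an atom at $o$ is allowed. The walk $X$ starts at $o$ and jumps from $y$ to $yx$ at rate $\nu(x)$. We write $T_t$ for its semigroup, $p_t(x)=\PP[X(t)=x]$ and $p_t=p_t(o)$. As in \cite{DGW}, put
$$G_t=\int_0^tT_s\,ds,\qquad G^\zeta=\frac1{\Gamma(\zeta)}\int_0^\infty s^{\zeta-1}T_s\,ds,\qquad g^{(\zeta)}=g^{(\zeta)}_\infty=G^\zeta(o,o).$$
The degree is $\gamma=\sup\{\zeta>0:g^{(\zeta)}<\infty\}-1$, where $\sup\emptyset=0$. If $-1<\gamma<\infty$, the walk has degree $\gamma^+$ or $\gamma^-$ according as $g^{(\gamma+1)}$ is finite or infinite.

The letters $c,C$ denote positive finite constants which may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

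\begin{definition}\rm
The {\it exit rate} of a subgroup $F$ is $q(F)=\nu(S\setminus F)$. The {\it subgroup volume} of the walk is
$$V(t)=\min\{|F|: F\mbox{ a finite subgroup of }S,\ q(F)\le1/t\},\qquad t>0,$$
with $\min\emptyset=\infty$. For $\zeta>0$ and $0<t\le\infty$ we put
$$W_\zeta(t)=\int_0^t\frac{s^{\zeta-1}}{V(s)}\,ds .$$
\end{definition}

The function $V$ is non-decreasing and equals $1$ on $(0,1]$.

A bar refers to the symmetrized walk $\bar X$, with jump law $\bar\nu(x)=(\nu(x)+\nu(x^{-1}))/2$. It has the same $q$ and $V$ as $X$. By the spectral theorem $\bar p_t$ is positive, smooth, non-increasing and convex in $t$, and by the Cauchy--Schwarz inequality $\bar p_t(x)\le\bar p_t$. Hence $|F|\,\bar p_t\ge\PP[\bar X(t)\in F]\ge e^{-tq(F)}$, and so
\begin{equation}\label{easy}
\bar p_t\ge e^{-1}/V(t).
\end{equation}

A finite set $Q\subset S$ is a {\it $K$-approximate group} if $o\in Q=Q^{-1}$ and $Q^2\subset YQ$ for some symmetric set $Y\subset Q^3$ with $|Y|\le K$. We use the following theorem of Hrushovski \cite{H}, in the form given in \cite{BGT}, Theorem 6.15. The Abelian case goes back to Ruzsa \cite{R}.

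\begin{theorem}\label{hru}
If $S$ satisfies (\ref{expo}) and $Q\subset S$ is a $K$-approximate group, then $Q^4$ contains a subgroup $H$ with $|H|\ge c|Q|$, where $c>0$ depends only on $K$ and $N$.
\end{theorem}

\subsection{Return probabilities and finite subgroups}

The first lemma is a form of a trace inequality which is well known for matrices \cite{Be}.

\begin{lemma}\label{comp}
We have $p_t\le\bar p_t$. If $S$ is finite, then also
$\bigl|\,p_t-1/|S|\,\bigr|\le\bar p_t-1/|S|$.
\end{lemma}
\begin{proof}
On $\ell^2(S)$ let $R_xf(y)=f(yx)$ and $L=\sum_x\nu(x)(I-R_x)$, so that $T_t=e^{-tL}$. The corresponding operator for $\bar X$ is $\bar L=(L+L^*)/2$, and $L'=L-\bar L$ is skew-adjoint. The functional $\tr Y=\langle Y1_{\{o\}},1_{\{o\}}\rangle$ is a faithful normal finite trace on the von Neumann algebra generated by the $R_x$, and $p_t=\tr e^{-tL}$. H\"older's inequality for such traces \cite{FK} gives
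$$|\tr(Y^n)|\le\tr\bigl((YY^*)^{n/2}\bigr),\qquad n=1,2,\ldots$$
Let $\Pi$ be a central projection of the algebra, and take $Y=\Pi e^{-t\bar L/n}e^{-tL'/n}$. Then $YY^*=\Pi e^{-2t\bar L/n}$, and $Y^n\to\Pi e^{-tL}$ in norm by the Lie product formula. Thus
$|\tr(\Pi e^{-tL})|\le\tr(\Pi e^{-t\bar L})$.
The two assertions are the cases $\Pi=I$ and $\Pi=I-|S|^{-1}\sum_xR_x$.
\end{proof}

The next lemma produces a subgroup from the return probability. Passing from a spread-out convolution power to an approximate group at a well chosen scale is the strategy of \cite{T}. Here it matters that the exit rate is $O(1/t)$ and that the constant $4/3$ is smaller than $2$.

\begin{lemma}\label{struct}
For $A\ge1$ there is $C_1=C_1(N,A)\ge1$ with the following property. If $t>0$ and
\begin{equation}\label{record}
s^A\bar p_s\le t^A\bar p_t\quad\mbox{for all }0<s\le t,
\end{equation}
then there is a finite subgroup $F$ such that
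$$|F|\le\frac4{3\bar p_t}\qquad\mbox{and}\qquad q(F)\le\frac{C_1}t .$$
\end{lemma}
\begin{proof}
Let $f=\bar p_{t/2}(\cdot)\in\ell^2(S)$. By symmetry $\langle R_xf,f\rangle=\bar p_t(x)$. Put
$$\ell(x)=\frac{\|R_xf-f\|_2}{\sqrt2\,\|f\|_2}=\Bigl(1-\frac{\bar p_t(x)}{\bar p_t}\Bigr)^{1/2},\qquad U(r)=\{x:\ell(x)\le r\}.$$
Since $R$ is a unitary representation, the sets $U(r)$ are symmetric, contain $o$, and satisfy $U(r)U(r')\subset U(r+r')$. On $U(1/2)$ we have $\bar p_t(x)\ge\frac34\bar p_t$, hence
\begin{equation}\label{big}
|U(1/2)|\le\frac4{3\bar p_t}.
\end{equation}
By (\ref{record}) the derivative of $s^A\bar p_s$ at $s=t$ is non-negative, that is, $-\bar p_t'\le A\bar p_t/t$. Convexity then gives
\begin{equation}\label{second}
\E\,\ell(\bar X(s))^2=1-\frac{\bar p_{t+s}}{\bar p_t}\le\frac{As}t,\qquad s>0 .
\end{equation}
Dividing by $s$ and letting $s\to0$, we get from Fatou's lemma
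\begin{equation}\label{energy}
\sum_x\bar\nu(x)\ell(x)^2\le A/t .
\end{equation}

Put $r=1/32$ and $\theta=r^2/(2A)$. By (\ref{second}), Markov's inequality and (\ref{record}),
$$\tfrac12\le\PP[\bar X(\theta t)\in U(r)]\le|U(r)|\,\bar p_{\theta t}\le|U(r)|\,\theta^{-A}\bar p_t .$$
With (\ref{big}) this shows $|U(1/2)|\le K|U(r)|$, where $K=3\theta^{-A}$.

Let $Q=U(2r)$, and let $Y\subset Q^2$ be maximal such that the sets $yU(r)$, $y\in Y$, are disjoint. These sets lie in $U(5r)\subset U(1/2)$, so $|Y|\le K$. By maximality $Q^2\subset YU(r)^2\subset YQ$. Replacing $Y$ by $Y\cup Y^{-1}$, we see that $Q$ is a $2K$-approximate group. As $Q^4\subset U(1/4)$ and $|Q|\ge|U(r)|$, Theorem \ref{hru} provides a subgroup $H\subset U(1/4)$ and an integer $m=m(N,A)$ such that
$$|U(1/2)|\le m|H| .$$

Let $E=U(1/(4m))$ and let $F$ be the subgroup generated by $E$. The $m+1$ sets
$$H\subset EH\subset E^2H\subset\cdots\subset E^mH$$
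are unions of left cosets of $H$. They lie in $U(1/2)$, which contains at most $m$ such cosets. Hence $E^{k+1}H=E^kH$ for some $k<m$. Since $E$ is symmetric, it follows that $F\subset E^kH\subset U(1/2)$, and (\ref{big}) bounds $|F|$. Outside $F$ we have $\ell>1/(4m)$, so (\ref{energy}) gives $q(F)\le16m^2A/t$.
\end{proof}

We deduce that a walk on a finite group equilibrates as soon as no proper subgroup retains it.

\begin{lemma}\label{mix}
For $B\ge1$ there is $C_2=C_2(N,B)\ge1$ with the following property. If $S$ is finite, $\tau>0$, and
\begin{equation}\label{notrap}
[S:F]\le(1+\tau q(F))^B\quad\mbox{for all subgroups }F,
\end{equation}
then $2/3\le|S|\,p_u\le4/3$ for all $u\ge C_2\tau$.
\end{lemma}
\begin{proof}
Choose $\delta=\delta(B)\in(0,1)$ with $(1-\delta)^{-B}<2$, and put $C_2=C_1(N,B)/\delta$ and $t=C_2\tau$. By Lemma \ref{comp} and the monotonicity of $\bar p$, it suffices to prove $|S|\,\bar p_t\le4/3$.

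Suppose not. Let $s$ maximize $s^B\bar p_s$ on $(0,t]$, and put $a=t/s\ge1$. Lemma \ref{struct} applies at time $s$. It gives a subgroup $F$ with $\tau q(F)\le\delta a$ and
$$[S:F]\ge\tfrac34|S|\,\bar p_s\ge\tfrac34|S|\,\bar p_t\,a^B>a^B\ge1 .$$
By (\ref{notrap}), $a<1+\delta a$. Hence $a<(1-\delta)^{-1}$, and so $1+\delta a<(1-\delta)^{-1}$. Using (\ref{notrap}) again we find $1<[S:F]<2$, which is impossible.
\end{proof}

\subsection{Incomplete potentials}

We first give pointwise bounds.

\begin{theorem}\label{point}
Let $A,M\ge1$ and $t>0$.

\noindent(a) With $C=C(N,A)$,
$$p_t\le\bar p_t\le C\sup_{0<s\le t}\frac{(s/t)^A}{V(s)} .$$
(b) Suppose that
\begin{equation}\label{reg}
V(t)\le M(t/s)^AV(s)\quad\mbox{for all }0<s\le t .
\end{equation}
Then $p_u\ge c/V(t)$ for all $u\in[t/2,t]$, with $c=c(N,A,M)$.
\end{theorem}
\begin{proof}
(a) Let $u$ maximize $u^A\bar p_u$ on $(0,t]$, and put $s=u/C_1\le t$. Lemma \ref{struct} gives $V(s)\le4/(3\bar p_u)$. Therefore
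$$t^A\bar p_t\le u^A\bar p_u\le\tfrac43C_1^A\,s^A/V(s).$$
The inequality $p_t\le\bar p_t$ is in Lemma \ref{comp}.

(b) Taking $s\le1$ in (\ref{reg}) shows that $V(t)<\infty$. Let $F_0$ be a subgroup with $|F_0|=V(t)$ and $q(F_0)\le1/t$. Put $B=A+1$, $C_2=C_2(N,B)$ and $\tau=t/(2C_2)$. Among the subgroups of $F_0$, let $H$ minimize
$$\Phi(H)=|H|\,(1+\tau q(H))^B .$$

We first bound $a=tq(H)$. If $a>1$, then $|H|\ge V(t/a)\ge V(t)/(Ma^A)$ by (\ref{reg}). Hence
$$\frac{V(t)}{Ma^A}\Bigl(\frac a{2C_2}\Bigr)^{B}\le\Phi(H)\le\Phi(F_0)\le2^BV(t).$$
So in every case $a\le a_0:=M(4C_2)^B$.

For a subgroup $F$ of $H$ we have $q(F)=q(H)+\nu(H\setminus F)$, and $\Phi(H)\le\Phi(F)$ gives
$$[H:F]\le\Bigl(\frac{1+\tau q(F)}{1+\tau q(H)}\Bigr)^B\le\bigl(1+\tau\nu(H\setminus F)\bigr)^B .$$
This is (\ref{notrap}) for the walk $X^H$ on $H$ obtained from $X$ by suppressing the increments that are not in $H$. By Lemma \ref{mix}, $\PP[X^H(u)=o]\ge2/(3|H|)$ for $u\ge t/2$. The suppressed increments arrive at rate $q(H)$, independently of $X^H$. Thus for $t/2\le u\le t$,
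$$p_u\ge e^{-uq(H)}\,\PP[X^H(u)=o]\ge\frac{2e^{-a_0}}{3|H|}\ge\frac{2e^{-a_0}}{3V(t)} .$$
\end{proof}

Condition (\ref{reg}) may fail at many times. The times at which it holds nevertheless account for a fixed proportion of $W_\zeta$, and this gives the main result.

\begin{theorem}\label{main}
For every $N\ge2$ and $\zeta>0$ there are positive constants $c$ and $C$ such that, for every countable group satisfying (\ref{expo}) and every jump law $\nu$ on it,
$$c\,W_\zeta(t)\le g_t^{(\zeta)}\le C\,W_\zeta(t),\qquad0<t\le\infty .$$
\end{theorem}
\begin{proof}
By monotone convergence we may take $t<\infty$. Put $A=\zeta+1$.

Since $V$ is non-decreasing, $\sup_{u\le s}u^A/V(u)\le A\int_0^su^{\zeta}V(u)^{-1}du$. Theorem \ref{point}(a) and Fubini's theorem give
$$\int_0^ts^{\zeta-1}p_s\,ds\le C\int_0^ts^{-2}\int_0^s\frac{u^\zeta}{V(u)}\,du\,ds\le C\,W_\zeta(t).$$

For the lower bound let $t_i=2^{-i}t$ and $w_i=t_i^\zeta/V(t_i)$, $i\ge0$. Then
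$$W_\zeta(t)\le\frac{2^\zeta}\zeta\sum_{i\ge0}w_i .$$
Call $k$ {\it good} if $t_kw_k\ge t_lw_l$ for all $l\ge k$. The numbers $t_lw_l$ are eventually positive and tend to $0$. So for each $i$ their maximum over $l\ge i$ is attained at some $k(i)\ge i$. This index is good, and $w_i\le2^{i-k(i)}w_{k(i)}$. Summing over $i$,
$$\sum_{i\ge0}w_i\le2\sum_{k\ {\rm good}}w_k .$$
If $k$ is good and $t_{l+1}<s\le t_l$ with $l\ge k$, then
$$\frac{s^A}{V(s)}\le2^At_{l+1}w_{l+1}\le2^At_kw_k=2^A\frac{t_k^A}{V(t_k)} .$$
Thus (\ref{reg}) holds at time $t_k$ with $M=2^A$, and Theorem \ref{point}(b) yields
$\int_{t_{k+1}}^{t_k}s^{\zeta-1}p_s\,ds\ge cw_k$. It remains to sum over the good $k$.
\end{proof}

\begin{corollary}\label{doub}
Let $v:(0,\infty)\to(0,\infty)$ be non-decreasing, with $\sup_tv(2t)/v(t)<\infty$. Then $p_t\asymp1/v(t)$ on $(0,\infty)$ iff $V(t)\asymp v(t)$ on $(0,\infty)$.
\end{corollary}
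\begin{proof}
Choose $A\ge1$ such that $v(t)\le(2t/s)^Av(s)$ for $s\le t$. If $V\asymp v$, the two parts of Theorem \ref{point} give $p_t\asymp1/v(t)$.

Conversely, let $p_t\asymp1/v(t)$ and $\zeta=A+1$. By Theorem \ref{main},
$$W_\zeta(t)\asymp\int_0^t\frac{s^A}{v(s)}\,ds\asymp\frac{t^\zeta}{v(t)} .$$
As $W_\zeta(t)\ge t^\zeta/(\zeta V(t))$, we get $V\ge cv$. Moreover $W_\zeta(\varepsilon t)\le C\varepsilon W_\zeta(t)\le W_\zeta(t)/2$ for a small fixed $\varepsilon$. Hence
$$\frac{ct^\zeta}{v(t)}\le W_\zeta(t)-W_\zeta(\varepsilon t)\le\frac{t^\zeta}{\zeta V(\varepsilon t)},$$
and so $V(\varepsilon t)\le Cv(t)\le C(2/\varepsilon)^Av(\varepsilon t)$.
\end{proof}

\begin{remark}\rm
A uniform estimate $p_t\asymp1/V(t)$ for all walks is false. If $\nu$ is uniform on a large finite group $S$, then $V(2)\ge|S|/2$, whereas $p_2\ge e^{-2}$.
\end{remark}

\subsection{The degree and chains of subgroups}

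\begin{corollary}\label{deg}
(a) $g^{(\zeta)}<\infty$ iff $W_\zeta(\infty)<\infty$ iff $\bar g^{(\zeta)}<\infty$.

\noindent(b) The degree of $X$ is
$$\gamma=\liminf_{t\to\infty}\frac{\log V(t)}{\log t}-1 .$$
If $-1<\gamma<\infty$, it is $\gamma^+$ iff $\int_1^\infty t^\gamma V(t)^{-1}dt<\infty$.

\noindent(c) If $X$ is transient and $\eta>0$, the last exit time from $o$ has a finite moment of order $\eta$ iff $W_{\eta+1}(\infty)<\infty$.
\end{corollary}
\begin{proof}
Part (a) is Theorem \ref{main} for $X$ and for $\bar X$. If $\zeta$ is less than the lower limit in (b), then $W_\zeta(\infty)<\infty$. If $W_\zeta(\infty)<\infty$, then $t^\zeta/V(t)\le\zeta W_\zeta(\infty)$, so $\zeta$ is at most the lower limit. This proves (b). By the Markov property, the probability of a visit to $o$ after time $t$ is $\int_t^\infty p_s\,ds/g^{(1)}$. So the last exit time has density $p_t/g^{(1)}$, and (c) follows from (a).
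\end{proof}

The result can be put in the form of a series. By a {\it chain} we mean a finite or infinite strictly increasing sequence $\mathcal K=(K_j)$ of finite subgroups. Put
$$\Sigma_\zeta(\mathcal K,t)=\sum_j\frac{\min\{t,1/q(K_j)\}^\zeta}{|K_j|},\qquad0<t\le\infty .$$

\begin{proposition}\label{chain}
Every chain satisfies $\Sigma_\zeta(\mathcal K,t)\le2\zeta W_\zeta(t)$. There is a chain, depending only on $\nu$, for which $\Sigma_\zeta(\mathcal K,t)\ge4^{-\zeta}\zeta W_\zeta(t)$ for all $\zeta$ and $t$. Consequently
\begin{equation}\label{series}
g^{(\zeta)}=\infty\quad\mbox{iff}\quad\sum_j\frac1{|K_j|\,q(K_j)^\zeta}=\infty\ \mbox{ for some chain}.
\end{equation}
\end{proposition}
\begin{proof}
We have
$$\Sigma_\zeta(\mathcal K,t)=\zeta\int_0^ts^{\zeta-1}\sigma(s)\,ds,\qquad\sigma(s)=\sum_{j:\,q(K_j)\le1/s}\frac1{|K_j|}.$$
Since $|K_{j+1}|\ge2|K_j|$, we have $\sigma(s)\le2/V(s)$. This is the first assertion.

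Let $I=\{n\ge0:V(2^n)<\infty\}$. For $n\in I$ take a subgroup $F_n$ with $|F_n|=V(2^n)$ and $q(F_n)\le2^{-n}$, and put $H_n=\bigcap_{m\in I,\,m\ge n}F_m$. Then $H_0=\{o\}$, the $H_n$ increase, $|H_n|\le V(2^n)$ and $q(H_n)\le2^{1-n}$. Let $\mathcal K$ consist of the distinct $H_n$. We claim that $\sigma(s)\ge1/V(4s)$. This is clear if $s\le1$ or $V(4s)=\infty$. Otherwise choose $n$ with $2^{n-2}<s\le2^{n-1}$. Then $n\in I$, $q(H_n)\le1/s$ and $|H_n|\le V(4s)$, which proves the claim. Integrating,
$$\Sigma_\zeta(\mathcal K,t)\ge4^{-\zeta}\zeta W_\zeta(4t)\ge4^{-\zeta}\zeta W_\zeta(t).$$
Now (\ref{series}) follows from Theorem \ref{main}.
\end{proof}

For $\zeta=1$, (\ref{series}) is the converse to Lawler's condition. The hypothesis on the exponent cannot be weakened within the Abelian torsion groups.

\begin{proposition}\label{sharp}
Let $S$ be a countable Abelian torsion group with elements of arbitrarily large order. There is a symmetric irreducible recurrent walk on $S$ for which $W_1(\infty)<\infty$, so that Lawler's series converges for every chain.
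\end{proposition}
\begin{proof}
Write $S=\{y_1,y_2,\ldots\}$, $F_0=\{o\}$ and $a_1=1/2$. Given $F_{n-1}$ and $a_n$, let
$$H_n=\langle F_{n-1},y_n\rangle,\qquad a_{n+1}=\min\{a_n/2,(n|H_n|)^{-2}\}.$$
Choose $x_n$ of order at least $2^n/a_{n+1}$, and put $F_n=\langle H_n,x_n\rangle$. All these groups are finite. Let $\nu$ be
$$\sum_n\frac{a_n}4\bigl(\delta_{x_n}+\delta_{x_n^{-1}}+\delta_{y_n}+\delta_{y_n^{-1}}\bigr),$$
completed to a probability by an atom at $o$.

If $s>4/a_n$, a subgroup with exit rate at most $1/s$ contains $x_n$, so $V(s)\ge2^n/a_{n+1}$. Hence $W_1(\infty)\le8+4\sum_n2^{-n}<\infty$. The bound $\Sigma_1\le2W_1$ in Proposition \ref{chain} did not use (\ref{expo}).

On the other hand, $q(F_n)\le2a_{n+1}$. Until $X$ leaves $F_n$, its image in the cyclic group $F_n/H_n$ is a homomorphic image of a simple symmetric walk on $\Z$ with rate $a_n\le1$. By symmetry, for $1\le s\le1/a_{n+1}$,
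$$p_s\ge\PP[X(s)\in H_n]/|H_n|\ge cs^{-1/2}/|H_n|,$$
with an absolute constant $c$. Integrating, $g^{(1)}\ge2c(n-1)$ for every $n$.
\end{proof}

\section{Walks on the hierarchical group}

\subsection{Non-isotropic hierarchical walks}

From now on $S=\Omega_N$, written additively. Its points are the sequences $x=(x_1,x_2,\ldots)$ in $\Z_N$ with finitely many non-zero terms. Let $\|x\|=\max\{j:x_j\ne0\}$ and $\|0\|=0$. The ball $B_j=\{x:\|x\|\le j\}$ is a subgroup of order $N^j$. Put
$$r_j=\nu\{x:\|x\|=j\},\qquad q_j=q(B_j)=\sum_{i>j}r_i,\qquad V_\circ(t)=\min\{N^j:j\ge0,\ q_j\le1/t\}.$$
The next result says when the balls form an optimal chain.

\begin{proposition}\label{univ}
Assume that for some $\delta\in(0,1]$,

(i) $r_i\ge\delta r_j>0$ whenever $1\le i\le j$;

(ii) $\nu\{x:\|x\|=j,\ x_j\notin U\}\ge\delta r_j$ for all $j\ge1$ and all proper subgroups $U$ of $\Z_N$.

\noindent Then $V_\circ(\delta^2t)\le V(t)\le V_\circ(t)$, and with constants depending only on $N,\zeta,\delta$,
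\begin{equation}\label{balls}
g_t^{(\zeta)}\asymp\sum_{j\ge0}N^{-j}\min\{t,1/q_j\}^\zeta,\qquad0<t\le\infty .
\end{equation}
In particular,
$$\gamma=\liminf_{j\to\infty}\frac{j\log N}{\log(1/q_j)}-1 .$$
Condition (ii) holds automatically if $N$ is prime.
\end{proposition}
\begin{proof}
Clearly $V\le V_\circ$. Let $F$ be a finite subgroup. The set $U_j=\{x_j:x\in F\cap B_j\}$ is a subgroup of $\Z_N$ isomorphic to $(F\cap B_j)/(F\cap B_{j-1})$, so $|F|=\prod_j|U_j|$. Let $J=\{j:U_j=\Z_N\}$ and $k=|J|$. Then $|F|\ge N^k$.

No point with $\|x\|=j$ and $x_j\notin U_j$ belongs to $F$, and the $n$th positive integer outside $J$ is at most $k+n$. So (ii) and (i) give
$$q(F)\ge\delta\sum_{j\ge1,\,j\notin J}r_j\ge\delta^2q_k .$$
Thus $q(F)\le1/t$ implies $V_\circ(\delta^2t)\le N^k\le|F|$.

It follows that $W_\zeta(t)\le\delta^{-2\zeta}\int_0^ts^{\zeta-1}V_\circ(s)^{-1}ds$, and this integral is at most $1/\zeta$ times the series in (\ref{balls}). The series is at most $2\zeta W_\zeta(t)$ by Proposition \ref{chain}. Theorem \ref{main} now gives (\ref{balls}), and the root test gives $\gamma$. For prime $N$ the only proper subgroup of $\Z_N$ is $\{0\}$.
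\end{proof}

\begin{example}\rm
Let $N$ be prime, or assume (ii), and let $r_j\asymp j^\beta N^{-j/\mu}$ with $\mu>0$ and $\beta\in\mathbb R$. The law of the jump on each sphere is otherwise arbitrary; for prime $N$ it may be any point mass. Then (i) holds and $V(t)\asymp t^\mu(\log t)^{\beta\mu}$ for $t\ge2$. By Corollary \ref{doub},
$$p_t\asymp t^{-\mu}(\log t)^{-\beta\mu},\qquad t\ge2 .$$
The degree is $(\mu-1)^+$ if $\beta\mu>1$ and $(\mu-1)^-$ otherwise. As $t\to\infty$, $g_t^{(\mu)}\asymp\log\log t$ if $\beta\mu=1$, and $g_t^{(\mu)}\asymp(\log t)^{1-\beta\mu}$ if $\beta\mu<1$. These are the rates found for the isotropic $j^\beta$-walks in \cite{DGW}.
\end{example}

\begin{remark}\rm
(a) The lower bound in (\ref{balls}) holds for every walk on $\Omega_N$, by Proposition \ref{chain}.

\noindent(b) The upper bound needs some hypothesis like (ii). If $N=4$, (i) holds and $\nu$ is carried by the subgroup $2\Omega_4\cong\Omega_2$, then (\ref{balls}) is true with $2^{-j}$ in place of $4^{-j}$.
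\end{remark}

\subsection{Exact asymptotics in the critical case}\label{exact}

Let $d\chi$ be the Haar probability on the group of characters of $\Omega_N$, and put
$$\psi(\chi)=\sum_x\nu(x)(1-\chi(x)),\qquad\rho=\re\psi .$$
Then $p_t=\int e^{-t\psi}d\chi$ and $\bar p_t=\int e^{-t\rho}d\chi$. Each $\chi(x)$ is an $N$th root of unity, so
\begin{equation}\label{sector}
\rho\le|\psi|\le\rho/\sin(\pi/N).
\end{equation}
Since $\bar g^{(\zeta)}=\int\rho^{-\zeta}d\chi$, Corollary \ref{deg}(a) shows that $g^{(\zeta)}<\infty$ iff $\int|\psi|^{-\zeta}d\chi<\infty$. For $\mu>0$ define, with the principal branch of the power,
$$\Lambda_\mu(t)=\int_{\{\rho>1/t\}}\psi^{-\mu}\,d\chi .$$
This is real, because conjugating $\chi$ conjugates $\psi$. The real part of the integrand need not be positive, and it is Theorem \ref{main} that excludes cancellation.

\begin{proposition}\label{crit}
Let $\nu$ be arbitrary and $\mu>0$. Let $f_t$ be either $g_t^{(\mu)}$, or $(G_t^kG^{\mu-k})(0,0)$ for an integer $k$ with $1\le k\le\mu$, where $G^0=I$.

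\noindent(a) If $W_\mu$ is slowly varying at $\infty$, then $f_t\sim\Lambda_\mu(t)\asymp W_\mu(t)$ as $t\to\infty$.

\noindent(b) If $\inf_{t>0}t^{-\mu}V(t)>0$, then $f_t=\Lambda_\mu(t)+O(1)$.
\end{proposition}
\begin{proof}
Put $b(t)=t^\mu\bar p_t$. Theorem \ref{point}(a) with $A=\mu+1$ gives
\begin{equation}\label{bb}
b(t)\le C\sup_{s\le t}\frac st\cdot\frac{s^\mu}{V(s)}\le C\,W_\mu(t).
\end{equation}
In case (b) it follows that $b$ is bounded. In case (a),
$$s^\mu/V(s)\le C\,(W_\mu(s)-W_\mu(s/2))=o(W_\mu(s)),$$
and the first inequality in (\ref{bb}) yields $b(t)=o(W_\mu(t))$.

In both cases $\int\rho^{-\zeta}d\chi<\infty$ for $0<\zeta<\mu$. Hence $\rho>0$ almost everywhere, and by Fubini's theorem
$f_t=\int\psi^{-\mu}\phi(t\psi)\,d\chi$, where, respectively,
$$\phi(z)=\frac{z^\mu}{\Gamma(\mu)}\int_0^1u^{\mu-1}e^{-uz}du=1-\frac{z^\mu}{\Gamma(\mu)}\int_1^\infty u^{\mu-1}e^{-uz}du\quad\mbox{or}\quad\phi(z)=(1-e^{-z})^k .$$
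Let $\theta=\min\{1,\mu\}$. For $z$ in the sector given by (\ref{sector}), we have $|\phi(z)|\le C(\re z)^\theta$ if $\re z\le1$, and $|1-\phi(z)|\le Ce^{-\re z/2}$ if $\re z>1$. For $i\in\Z$, the set $\{2^{-i-1}<t\rho\le2^{-i}\}$ has measure at most $e\,\bar p_{2^it}$, and on it $|\psi|^{-\mu}\le(2^{i+1}t)^\mu$. Therefore
\begin{equation}\label{err}
|f_t-\Lambda_\mu(t)|\le C\sum_{i\in\Z}2^{-\theta|i|}\,b(2^it).
\end{equation}
This proves (b).

In case (a), $W_\mu(2s)\le2^{\theta/2}W_\mu(s)$ for large $s$. So for large $t$, (\ref{bb}) gives $b(2^it)\le C2^{\theta|i|/2}W_\mu(t)$ for all $i$. For each fixed $i$, $b(2^it)/W_\mu(t)\to0$. By dominated convergence the right-hand side of (\ref{err}) is $o(W_\mu(t))$. Taking $f_t=g_t^{(\mu)}$ and using Theorem \ref{main}, we get $\Lambda_\mu(t)\asymp W_\mu(t)$ for large $t$. The assertion then follows for every choice of $f_t$.
\end{proof}

To make this explicit, consider the walk that chooses the distance $j\ge1$ with probability $r_j$, the $j$th coordinate of the jump according to an arbitrary law $\pi_j$ on $\Z_N\setminus\{0\}$, and the lower coordinates independently and uniformly. The characters are $x\mapsto\exp(2\pi{\rm i}\sum_la_lx_l/N)$, with $a$ any sequence in $\Z_N$. Those whose first non-zero term is $a_j=m$ form a set of measure $N^{-j}$. Such a character equals $1$ on jumps shorter than $j$ and has mean $0$ on longer ones. So on this set $\psi$ equals
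$$\psi_{j,m}=q_j+r_j\sum_{y\in\Z_N}\pi_j(y)\bigl(1-e^{2\pi{\rm i}my/N}\bigr),\qquad m=1,\ldots,N-1 .$$
Note that $\re\psi_{j,m}\asymp q_{j-1}$. The isotropic walks are those with all $\pi_j$ uniform. For them
\begin{equation}\label{iso}
\psi_{j,m}=h_j:=q_j+\frac N{N-1}r_j,\qquad p_t=(N-1)\sum_{j\ge1}N^{-j}e^{-h_jt},
\end{equation}
and in \cite{DGW} one writes $h_{j+1}=Dd_jN^{-j/\mu}$, with $D$ a normalizing constant.

\begin{corollary}\label{bounded}
For the walk just described, suppose that $\inf_jN^{j/\mu}q_j>0$. Then for each $f_t$ in Proposition \ref{crit},
$$f_t=\sum_{1\le j\le\mu\log t/\log N}N^{-j}\sum_{m=1}^{N-1}\psi_{j,m}^{-\mu}+O(1)\quad\mbox{as }t\to\infty .$$
In particular, for an isotropic walk with $\inf_jd_j>0$,
\begin{equation}\label{dgw}
f_t=\frac{N-1}{ND^\mu}\sum_{0\le j\le\mu\log t/\log N}\frac1{d_j^\mu}+O(1).
\end{equation}
\end{corollary}
\begin{proof}
We have $\re\psi_{j,m}\ge c_0N^{-j/\mu}$ for some $c_0>0$. Hence
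$$\bar p_t\le(N-1)\sum_jN^{-j}\exp(-c_0tN^{-j/\mu})\le Ct^{-\mu},$$
and by (\ref{easy}) Proposition \ref{crit}(b) applies. Now $\Lambda_\mu(t)$ is the sum of the terms $N^{-j}\psi_{j,m}^{-\mu}$ with $\re\psi_{j,m}>1/t$, and every term has modulus at most $c_0^{-\mu}$. We compare it with the sum over $N^j\le t^\mu$.

A term with $N^j>t^\mu$ and $\re\psi_{j,m}>1/t$ has modulus at most $t^\mu N^{-j}$, so these terms contribute $O(1)$. A term with $N^j\le t^\mu$ and $\re\psi_{j,m}\le1/t$ satisfies $(c_0t)^\mu\le N^j\le t^\mu$, so there are boundedly many of them. This gives the first formula. The second follows on shifting $j$ by one.
\end{proof}

\begin{remark}\rm
Proposition 3.3.1 of \cite{DGW} gives the asymptotic equivalence of $f_t$ and the main term in (\ref{dgw}), when $(d_j)$ is non-decreasing and $\sum_jd_j^{-\mu}=\infty$. Besides $g_t^{(\mu)}$, it covers the operators $G_t$, $G_t^2$ and $G_t^2G$, which govern the occupation time fluctuations of branching systems with up to two levels.
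\end{remark}

\subsection{First return times}

Let $X$ be irreducible and recurrent, and let $T$ be the time of its first return to $0$ after leaving it. Put
$$\eta^*=\sup\{\eta\ge0:\E T^\eta<\infty\}.$$
It is shown in \cite{DGW} that $\eta^*=-\gamma$ under regularity assumptions on $p_t$. In general the two sides are a lower and an upper limit. The first part of the proof below is classical renewal theory, combined with Theorem \ref{main}.

\begin{proposition}
(a) For $0<\eta<1$, $\E T^\eta<\infty$ iff $\int_1^\infty t^{\eta-1}W_1(t)^{-1}dt<\infty$. Moreover,
$$\eta^*=\liminf_{t\to\infty}\frac{\log W_1(t)}{\log t},\qquad-\gamma=\limsup_{t\to\infty}\frac{\log W_1(t)}{\log t}.$$
Thus $0\le\eta^*\le-\gamma\le1$, and $\eta^*=-\gamma$ iff the limit exists.

\noindent(b) For every $N\ge2$ and $0\le a\le b\le1$ there is a recurrent isotropic walk on $\Omega_N$, with all $r_j>0$, such that $\eta^*=a$ and $-\gamma=b$.
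\end{proposition}
\begin{proof}
(a) By Theorem \ref{main} we may replace $W_1(t)$ by $g_t=g_t^{(1)}$. As $g_t$ is increasing and at most $t$, both limits lie in $[0,1]$. Let $\tilde p(\lambda)=\int_0^\infty e^{-\lambda t}p_t\,dt$. The strong Markov property at $T$ gives
$$1-\E e^{-\lambda T}=\frac1{(\lambda+q_0)\,\tilde p(\lambda)} .$$
The strong Markov property also gives $g_{s+t}-g_s\le g_t$, whence $e^{-1}g_t\le\tilde p(1/t)\le g_t/(1-e^{-1})$. The moment criterion now follows from
$$\E T^\eta=\frac\eta{\Gamma(1-\eta)}\int_0^\infty\lambda^{-\eta-1}\bigl(1-\E e^{-\lambda T}\bigr)\,d\lambda .$$
The integral $\int_1^\infty t^{\eta-1}g_t^{-1}dt$ converges if $\eta$ is less than the lower limit. If it converges, then $t^\eta/g_t$ is bounded for $t\ge2$, as one sees by integrating over $[t/2,t]$. Also $\E T=\infty$, since counting measure is invariant and infinite. This identifies $\eta^*$.

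For $0<\eta<1$, Fubini's theorem shows that $g^{(1-\eta)}<\infty$ iff $\int_1^\infty t^{-\eta-1}g_t\,dt<\infty$. This holds if $\eta$ exceeds the upper limit, and it implies $g_t=O(t^\eta)$. Since $g^{(\zeta)}=\infty$ for $\zeta\ge1$, the formula for $\gamma$ follows.

(b) Choose positive reals $A_n\to a/(1-a)$ and $A_n'\to b/(1-b)$, with limits in $[0,\infty]$, such that
$$A_n'\ge(1+2/n)\max\{A_{n-1},A_n\},\qquad n\ge1 .$$
This is possible because $a\le b$. Define $z_1=\max\{1,1/A_1'\}$, $y_n=A_n'z_n$ and $z_{n+1}=y_n/A_n$. The ratios $y_{n+1}/y_n$ and $z_{n+1}/z_n$ are at least $1+1/n$. Hence $y_n,z_n\ge n$, both sequences increase by at least $1$ at each step, and
\begin{equation}\label{corners}
\frac{y_n}{y_n+z_n}\to b,\qquad\frac{y_n}{y_n+z_{n+1}}\to a .
\end{equation}
Let
$$v(s)=\kappa\sum_{n\ge1}\exp\bigl(-z_n-se^{-y_n-z_n}\bigr),\qquad s\ge0,$$
with $\kappa$ chosen so that $v(1)=1$. This function is continuous and decreases strictly to $0$. Define $q_j$ by $v(1/q_j)=N^{-j}$, $j\ge0$, and take the isotropic walk with $r_j=q_{j-1}-q_j$. Since $q_{j-1}\le h_j\le2q_{j-1}$, (\ref{iso}) gives
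\begin{align*}
g_t&\asymp\sum_{j\ge0}N^{-j}\min\{t,1/q_j\}=\int_0^t\sum_{j\ge0:\,N^{-j}\le v(s)}N^{-j}\,ds\asymp\int_0^tv(s)\,ds\\
&\asymp\sum_n\min\{e^{y_n},te^{-z_n}\}\asymp\max_n\min\{e^{y_n},te^{-z_n}\}.
\end{align*}
The last step holds because the terms first increase and then decrease at least geometrically. So $\log g_t=y(\log t)+O(1)$, where $y(x)=\max_n\min\{y_n,x-z_n\}$. In particular $g_t\to\infty$, and the walk is recurrent.

The function $y(x)$ equals $y_n$ on $[y_n+z_n,\,y_n+z_{n+1}]$, and $x-z_{n+1}$ on $[y_n+z_{n+1},\,y_{n+1}+z_{n+1}]$. Thus $y(x)/x$ is monotone on each of these intervals. By (\ref{corners}) its lower and upper limits are $a$ and $b$, and part (a) completes the proof.
\end{proof}

\end{document}
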